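# The price of selfish sensors in quickest change detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector must announce a change that occurs at rate $\varepsilon$. It sees only the actions of selfish Bayesian agents. Krishnamurthy showed that this is no easier than classical detection. We determine how much harder it is.

For his protocol, in which all actions are public, we find the optimal delay with its leading constant and show that a single threshold attains it. We then optimize over every way of informing agents about past actions and find the optimal delay up to constant factors.

For Gaussian signals, the delay is $O(\log(1/\varepsilon))$ with obedient sensors and $\varepsilon^{-1+o(1)}$ with selfish agents and public actions. Under the best information policy it is of order $\varepsilon^{-1/2}$.

## 1. Previous work

**Obedient sensors.** With false-alarm probability $\alpha$, direct observation gives delay $O(\log\frac1{\varepsilon\alpha})$. Sharp results are due to Shiryaev (1963), Lorden (1971), and Tartakovsky and Veeravalli (2005). One-bit reports change only the constant; see Veeravalli (2001) and Mei (2005).

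**Selfish sensors.** The source paper (Krishnamurthy, arXiv:1007.0571) proves that social learning cannot lower the optimal cost. It also exhibits optimal policies with several thresholds. Neither it nor the sequels I know, such as Krishnamurthy and Bhatt (2016), determine the optimal delay.

**Social learning.** For a fixed state, Smith and Sørensen (2000) identified the role of unbounded signals. Hann-Caruthers, Martynov and Tamuz (2018) and Rosenberg and Vieille (2019) related learning speed to signal tails. Moscarini, Ottaviani and Smith (1998) and Lévy, Pęski and Vieille (2024) studied herding and inertia with a changing state, but without a detector.

**Borrowed ideas.** At $\varepsilon=0$, the integral $T$ below corresponds to the differential equation of Hann-Caruthers, Martynov and Tamuz. Section 5 hides experiments among well-founded messages and increases their rate geometrically. That idea comes from incentivized exploration (Kremer, Mansour and Perry 2014; Mansour, Slivkins and Syrgkanis 2015; Che and Hörner 2018). Intermittent sampling for change detection appears in Banerjee and Veeravalli (2012).

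To my knowledge, Theorems 1–3 are new. The literature is cited from memory, and the proofs use only textbook probability.

## 2. Model and results

### Change time

The change time $\nu\ge1$ has hazard $h_n=P(\nu=n\mid\nu\ge n)$ and survival function $S_n=P(\nu>n)$. Put $\pi=h_1$. For a fixed $K\ge1$, assume
$$\varepsilon\le h_n\le K\varepsilon\le\tfrac12\qquad(n\ge2).$$
In particular, $\sum_{n\ge1}S_n\le1/\varepsilon$.

The start is **cold** if also $\varepsilon\le\pi\le K\varepsilon$. With $K=1$ this is the geometric law. General $K$ includes phase-type laws whose absorption probabilities lie in $[\varepsilon,K\varepsilon]$.

### Agents

Given $\nu$, private signals are independent. Agent $n$'s signal has law $P_0$ if $n<\nu$ and $P_1$ otherwise. The two laws are distinct and mutually absolutely continuous. Write $Z=dP_1/dP_0$.

Each agent minimizes the expected value of a common state-dependent cost over a finite action set, with a fixed tie-breaking order. One action, *low*, is uniquely optimal before the change. A different action, *high*, is uniquely optimal after it.

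Hence there are $0<a\le b<1$ such that low is chosen at posteriors below $a$ and never above $a$. Likewise, high is chosen above $b$ and never below $b$.

A *belief* means a probability that the change has occurred, assessed before the private signal is seen. Define
$$G(p)=P_1(\text{an agent with belief }p\text{ does not choose low}),$$
$$H(u)=P_0(\text{an agent with belief }1-u\text{ does not choose high}).$$
Both functions are nondecreasing and tend to $0$ at $0$.

The start is **warm** if $\pi\in(0,a)$ is a constant with $G(\pi)>0$, so that the first agent's signal can affect her action.

### Schemes

The detector has an independent random seed $U$. Let $\mathcal F_n$ be generated by $U$ and the first $n$ actions. A **scheme** specifies an $(\mathcal F_n)$-stopping time $\tau\ge0$, called the alarm, and an $\mathcal F_{n-1}$-measurable message to each agent $n$.

As in the source, agent $n$ acts only if $\tau\ge n$. She knows $n$ and the scheme, so her belief is
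$$x_n=P(\nu\le n\mid\text{her message},\ \tau\ge n).$$
Schemes include all observation networks, random samples and summaries of past actions. The source's protocol is the **transparent** one, whose message is the full action history.

The delay is
$$D=E(\tau-\nu+1)^+=\sum_{n\ge1}P(\nu\le n\le\tau)=E\sum_{n=1}^{\tau}x_n.\tag{1}$$
It differs from the source's convention by at most one.

Subject to $P(\tau<\nu)\le\alpha$, let $D_{\rm pub}$ be the infimum of $D$ over transparent schemes and $D_{\rm opt}$ the infimum over all schemes. Constants may depend on the signal laws, the costs, $K$ and a warm $\pi$. They never depend on $\varepsilon$ or $\alpha$.

### The transparent protocol

Define
$$r=\sup\{p\le 1:pG(p)\le\varepsilon\},\qquad T(u)=\int_u^1\frac{ds}{s(\varepsilon+H(s))},\qquad \Phi=\frac r\varepsilon+T(\alpha).$$
Let $\tau_\alpha=\min\{n:P(\nu>n\mid\mathcal F_n)\le\alpha\}$ be the single-threshold rule.

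Condition **(R)** consists of two tail regularity assumptions:

- **(R1)** $P_1(Z\ge z)\le Cz\,P_0(Z\ge z)$ for all $z\ge1$ and some $C\ge1$.
- **(R2)** $H(u(1-H(u)))\ge(1-o(1))H(u)$ as $u\to0$.

Call the signals **unbounded** if $\operatorname{ess\,inf}Z=0$ and $\operatorname{ess\,sup}Z=\infty$.

**Theorem 1.** Assume a cold start.

(a) Assume (R), and let $(\varepsilon,\alpha)\to(0,0)$ in any manner. If the signals are unbounded, or if $Z$ is bounded away from $0$, then
$$(1-o(1))\Phi/K\le D_{\rm pub}\le D(\tau_\alpha)\le(1+o(1))K\Phi .$$
In particular, for geometric change times,
$$\boxed{D_{\rm pub}\sim D(\tau_\alpha)\sim\frac r\varepsilon+\int_\alpha^1\frac{ds}{s(\varepsilon+H(s))}.}$$
In the remaining case, where $Z$ is bounded above but not away from $0$, we have $D_{\rm pub}\asymp D(\tau_\alpha)\asymp\Phi$.

(b) If $Z$ is bounded away from $0$, part (a) also holds for a warm start, and $\Phi\sim\varepsilon^{-1}\log(1/\alpha)$.

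(c) For unbounded signals, $K=1$ and fixed $\alpha\in(0,1)$, we have $D_{\rm pub}\sim(1-\alpha)r/\varepsilon$ as $\varepsilon\to0$. This does not require (R).

Wherever the boxed formula applies, multiple thresholds gain nothing to first order. For finite alphabets and $K=1$, even a deterministic alarm that ignores all actions is first-order optimal.

### The best possible scheme

With the convention $1/0=\infty$, define
$$\psi(p)=\frac1{G(p)}+\sqrt{\frac{p}{\varepsilon G(p)}},\qquad\Psi=\inf_{0<p\le1}\psi(p).$$

**Theorem 2.** Suppose $I=E_1\log Z<\infty$. Assume either a warm start, or a cold start with $\log(1/G(p))=O(p^{-1/4})$ as $p\to0$. There is $c_1>0$ such that, uniformly for small $\varepsilon$ and $e^{-c_1/\varepsilon}\le\alpha\le(1-a)/2$,
$$\boxed{D_{\rm opt}\asymp\Psi+\log(1/\alpha).}$$
Three messages suffice to attain this order. Moreover, $\Psi\le1+\varepsilon^{-1/2}$ and $\Psi/\log(1/\varepsilon)\to\infty$.

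**Theorem 3 (square-root barrier).** If $E_1Z<\infty$, then $\Psi\asymp\varepsilon^{-1/2}$, and every scheme with false-alarm probability at most $\alpha$ satisfies
$$D\ge(1-\alpha-\pi)\sqrt{\frac{a}{2K\varepsilon\,E_1Z}}-1.$$

The reason resembles the Grossman–Stiglitz paradox. If the detector is fast, its silence convinces agents that nothing has changed. They then ignore their signals, which leaves the detector without data.

A cold start does require some tail assumption in Theorem 2.

**Proposition 4.** If the start is cold, $Z$ is bounded above and $\alpha\le1/2$, then $D_{\rm opt}\ge c/\varepsilon$ for some $c>0$ and all small $\varepsilon$.

### Examples

The table gives orders of magnitude for $K=1$ and fixed small $\alpha$. Obedient sensors achieve $O(\log(1/\varepsilon))$ in every row.

| Signals | Start | $D_{\rm opt}$ | $D_{\rm pub}$ |
|---|---|---|---|
| $N(0,1)\to N(\sigma,1)$, $\sigma>0$ | cold | $\varepsilon^{-1/2}$ | $\varepsilon^{-1}e^{-\sigma\sqrt{2\log(1/\varepsilon)}}$ |
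| ${\rm Beta}(\gamma,\gamma+1)\to{\rm Beta}(\gamma+1,\gamma)$ | cold | $\varepsilon^{-\min\{1/2,\,\gamma/(1+\gamma)\}}$ | $\varepsilon^{-\gamma/(1+\gamma)}$ |
| Finite alphabet | warm | $\varepsilon^{-1/2}$ | $\varepsilon^{-1}$ |
| Finite alphabet | cold | $\varepsilon^{-1}$ | $\varepsilon^{-1}$ |

For finite alphabets, (R) is immediate.

For the Beta pair, $Z=Y/(1-Y)$ where $Y$ is the signal. Thus $G(p)\asymp p^\gamma$, $H(u)\sim cu^\gamma$ and $P_0(Z\ge z)\asymp z^{-\gamma-1}$. These give (R) and the table entries.

For Gaussians, Mills' ratio gives (R1). It also gives $d\log H/d\log u=O(\log(1/u))$ and $H(u)\log(1/u)\to0$, hence (R2). Finally,
$$\log(1/G(p))=\frac{\log^2(1/p)}{2\sigma^2}+O(\log(1/p)),$$
so $\log(1/r)=\sigma\sqrt{2\log(1/\varepsilon)}+O(1)$.

## 3. Lower bounds for every scheme

Write $\omega(p)=p/(1-p)$. Define $G_0$ like $G$, with $P_0$ in place of $P_1$. The event "not low" is an upper set in $Z$ on which $\omega(p)Z\ge\omega(a)$. Therefore
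$$G_0(p)\le G(p)\min\{1,\omega(p)/\omega(a)\}.\tag{2}$$

Keeping the agents' strategies fixed, let $P^k$ be the law of the process when $\nu=k$. Let $P^\infty$ be its law when no change occurs. In lower bounds we may assume $D<\infty$, so that $\tau<\infty$ almost surely.

**Lemma 5.** Put $J=E\sum_{n\le\tau,\ n<\nu}G(x_n)$. If $P(\tau<\nu)\le\alpha\le1-\pi$, then
$$2K\varepsilon D(2+J)\ge(1-\alpha-\pi)^2.$$

*Proof.* Couple $P^k$ and $P^\infty$ using the same seed and the same actions before time $k$. Suppose the histories agree before time $n\ge k$ and no alarm has sounded. By (2), both action laws give low probability at least $1-G(x_n)$. They can therefore be coupled to disagree with probability at most $G(x_n)$. Summing over the time of first disagreement gives
$$P^k(k\le\tau<k+\ell)\le\sum_{n=k}^{k+\ell-1}e_n,\qquad e_n=P^\infty(\tau=n)+E^\infty[G(x_n);\tau\ge n].$$
Note that $\sum_nS_ne_n\le1+J$.

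Let $\Pi_\ell=P(2\le\nu\le\tau<\nu+\ell)$ and $z=(1-K\varepsilon)^\ell$. The hazard bound gives
$$P(\max\{2,n-\ell+1\}\le\nu\le n)\le(z^{-1}-1)S_n.$$
Averaging the coupling bound over $k\ge2$ yields $z\Pi_\ell\le(1-z)(1+J)$. Hence
$$\Pi_\ell\le z\Pi_\ell+(1-z)\le K\varepsilon\ell(2+J).$$
Since $P(2\le\nu\le\tau)\ge1-\alpha-\pi$,
$$D=\sum_{\ell\ge0}P(\tau\ge\nu+\ell)\ge\int_0^\infty\big(1-\alpha-\pi-K\varepsilon t(2+J)\big)^+dt.$$
Evaluating the integral proves the lemma. ∎

**Proof of Theorem 3.** Put $\kappa=E_1Z/a$. Since $E_1Z\ge1$, we have $\kappa\ge1/a$. For $p\le a$, Markov's inequality gives
$$G(p)\le\omega(p)E_1Z/\omega(a)\le\kappa p.$$
For $p>a$, the bound $G(p)\le\kappa p$ is trivial. Thus
$$(\kappa\varepsilon)^{-1/2}\le\Psi\le\psi(1)=1+\varepsilon^{-1/2}.$$
By (1), $J\le\kappa D$, so $D(2+J)\le\kappa(D+1)^2$. Apply Lemma 5. The claimed bound is trivial if $\alpha>1-\pi$. ∎

**The size of $\Psi$ in Theorem 2.** The upper bound is $\psi(1)$. If $I<\infty$, then $G(p)\log(1/p)\to0$ as $p\to0$. Splitting at $p=\sqrt\varepsilon$ gives
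$$\Psi\ge\min\{1/G(\sqrt\varepsilon),\ \varepsilon^{-1/4}\}.$$
Hence $\Psi/\log(1/\varepsilon)\to\infty$.

**The lower bound in Theorem 2.** For each $p$, one of the two terms of $\psi(p)$ is at least $\Psi/2$. Therefore
$$G(p)\le\frac2\Psi+\frac{4p}{\varepsilon\Psi^2}.$$
By (1) and $\sum S_n\le1/\varepsilon$, this gives $\varepsilon J\le2/\Psi+4D/\Psi^2$. With $d=D/\Psi$, Lemma 5 yields
$$2K(2\varepsilon\Psi d+2d+4d^2)\ge(1-a)^2/4.$$
Since $\varepsilon\Psi$ is bounded, $D\ge c\Psi$.

Next let $u_n=P(\nu>n\mid\mathcal F_n)$ and $y_n=P(\nu>n\mid\mathcal F_{n-1})=(1-h_n)u_{n-1}$. On $\{\tau\ge n\}$, Bayes' rule identifies $E[\log(y_n/u_n)\mid\mathcal F_{n-1}]$ as the relative entropy of the predictive action law with respect to the pre-change action law. By convexity and data processing, it is at most $(1-y_n)I$.

Sum up to $\tau$, and apply Fatou's lemma and Jensen's inequality:
$$\log(1/\alpha)\le E\log(1/u_\tau)\le|\log(1-\pi)|+2K\varepsilon E\tau+ID.$$
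Since $E\tau\le1/\varepsilon+D$ and $D\ge c\Psi\ge c$, it follows that $\log(1/\alpha)=O(D)$. ∎

**Proof of Proposition 4.** Choose $p_0\in(0,1/4]$ with $G(p_0)=0$, and put $n_0=\lfloor p_0/(K\varepsilon)\rfloor$.

By induction, each agent $n\le n_0$ learns nothing from her message, has belief $P(\nu\le n)\le p_0$, and chooses low. Thus $\{\tau<n_0\}$ is independent of $\nu$. It follows that $\alpha\ge\frac34P(\tau<n_0)$, so $P(\tau\ge n_0)\ge1/3$. By (1),
$$D\ge\tfrac13\sum_{n\le n_0}P(\nu\le n)\ge\tfrac14\sum_{n\le n_0}\varepsilon n\ge c/\varepsilon.\qquad∎$$

## 4. The transparent protocol: proof of Theorem 1

The two terms of $\Phi$ describe two phases. The public belief first stalls near $r$ until an agent breaks the herd. It later creeps towards $1$, taking time about $T(\alpha)$ to confirm the change.

Under transparency, the absence of an alarm adds nothing to the action history. We may therefore let the actions continue forever. Write
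$$x_n=P(\nu\le n\mid\mathcal F_{n-1}),\quad y_n=1-x_n,\quad p_n=P(\nu\le n\mid\mathcal F_n),\quad u_n=1-p_n.$$
Then $(x_n)$ is a submartingale and $y_{n+1}=(1-h_{n+1})u_n$. For finite $\tau$, the false-alarm probability is $Eu_\tau$.

Fix $\delta\in(0,1/4)$. Choose $\eta>0$ such that
$$\eta\le\tfrac\delta2\min\{a,1-b\},\qquad G(\eta)\le\delta,\qquad H(\eta)\le\delta.$$
When (R) is assumed, also require $H(u(1-H(u)))\ge(1-\delta)H(u)$ for $u\le\eta$. Take $K\varepsilon\le\delta$.

The public posterior averages the private posteriors consistent with the observed action. This gives Smith and Sørensen's overturning principle:
$$\text{not low}\Rightarrow p_n\ge a,\qquad\text{not high}\Rightarrow u_n\ge1-b.\tag{3}$$

In particular, the predictive probability of "not low" is at most $x_nG(x_n)/a$. If $x_n\le\eta$ and the action is low, Bayes' rule therefore gives
$$x_n(1-G(x_n))\le p_n\le x_n\frac{1-G(x_n)}{1-\delta G(x_n)}\le x_n\big(1-(1-\delta)G(x_n)\big).\tag{4}$$
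Symmetrically, if $y_n\le\eta$ and the action is high,
$$y_n(1-H(y_n))\le u_n\le y_n\big(1-(1-\delta)H(y_n)\big).\tag{5}$$
By (3), the leftmost inequalities in (4) and (5) hold for every action.

### 4.1 The confirmation phase

Let $V(\tau)=\#\{1\le n\le\tau:y_n\le\eta\}$.

**Lemma 6.** For either start,
$$EV(\tau_\alpha)\le(1-\delta)^{-2}T(\alpha)+3.$$
Under (R), there is $c_\eta\in(0,1)$ such that every finite $\tau$ with $Eu_\tau\le\alpha$ satisfies
$$EV(\tau)\ge(1-\delta)^2\big(T(\alpha)-T(c_\eta)\big)/K.$$

*Proof.* A *high run* is a maximal interval of times with $y_n\le\eta$. By (3) and (5), it continues exactly when the action is high. In that case,
$$T(y_{n+1})-T(y_n)\ge\frac{\log(y_n/y_{n+1})}{\varepsilon+H(y_n)}\ge1-\delta.$$
If a run contains $j,\dots,l$ with $j<l\le\tau_\alpha$, then $y_{l-1}\ge u_{l-1}>\alpha$. Each run therefore contributes at most $2+T(\alpha)/(1-\delta)$ to $V(\tau_\alpha)$.

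When a run ends, the nonnegative supermartingale $(y_n)$ reaches at least $(1-b)/2$. By the maximal inequality, the conditional probability that a newly started run ever ends is at most $2\eta/(1-b)\le\delta$. The expected number of runs is thus at most $1/(1-\delta)$. This proves the first bound.

For the second bound, suppose first that $y_n>\eta$. The event "high" is $\{Z\ge z\}$ or $\{Z>z\}$, where $z=\omega(b)/\omega(x_n)$. By (R1), its likelihood ratio is at most $C\max\{z,1\}$. After a high action, therefore,
$$\omega(p_n)\le C\max\{\omega(b),1/\eta\}.$$
Together with (3), this gives $u_n\ge c_\eta$ for every action.

Suppose instead that $y_n\le\eta$, which forces $n\ge2$. Write $H=H(y_n)$. We use (5), the choice of $\eta$, and $|\log(1-t)|\le t/(1-\delta)$ for $0\le t\le\delta$. They give
$$T(y_n)-T(u_{n-1})\le\frac{K\varepsilon}{(1-\delta)(\varepsilon+H)},\qquad T(u_n)-T(y_n)\le\frac{H}{(1-\delta)^2(\varepsilon+H)}.$$
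The sum is at most $K(1-\delta)^{-2}$. Since $T(u_0)=0$, induction gives
$$T(u_\tau)\le T(c_\eta)+K(1-\delta)^{-2}V(\tau).$$
Finally, $T$ is convex and decreasing, so $ET(u_\tau)\ge T(\alpha)$. ∎

### 4.2 The stalled phase

**Lemma 7.** Assume a cold start and unbounded signals. As $\varepsilon\to0$, we have $r\to0$ and $r/\varepsilon\to\infty$. With $\rho=(1-\delta)r$ and $\varepsilon$ small,
$$E\sum_nx_n1\{y_n>\eta\}\le(K+O(\delta))\frac r\varepsilon+C_\eta,\qquad E\sum_n(\rho-x_n)^+\le\frac{3r^2}{a\varepsilon}.$$

*Proof.* The two limits follow from $G>0$ on $(0,1]$ and $G(0+)=0$, respectively. Put $g=\varepsilon/r$. Monotonicity gives $G\le g$ below $r$ and $G\ge g$ above $r$.

Set $g'=(1-\delta)g$ and $\bar\rho=Kr/(1-\delta)$. Take $\varepsilon$ so small that $Kg\le\delta$ and $\bar\rho<\eta$.

*Contraction from above.* Suppose $x_n\le\eta$ and the action is low. If $x_n\le r$, then $x_{n+1}\le r+K\varepsilon\le\bar\rho$. If $x_n>r$, then (4) gives $x_{n+1}\le(1-g')x_n+g'\bar\rho$. In both cases,
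$$(x_{n+1}-\bar\rho)^+\le(1-g')(x_n-\bar\rho)^+.\tag{6}$$

*Contraction from below.* Suppose $x_n\le\eta$, with any action. If $x_n\ge r$, then $x_{n+1}\ge\rho$ by (4). If $x_n<r$, then
$$x_{n+1}\ge\varepsilon+(1-\varepsilon)(1-g)x_n\ge(1-g)x_n+g\rho,$$
because $r\le\delta$. In both cases,
$$(\rho-x_{n+1})^+\le(1-g)(\rho-x_n)^+.\tag{7}$$

*Counting runs.* A *low run* is a maximal interval of times with $x_n\le\eta$. By (3) and (6), it continues exactly when the action is low. Its end completes an upcrossing of $[\eta,a]$. Doob's upcrossing inequality bounds the expected number of low runs by $1+1/(a-\eta)\le3/a$.

By (7), each run contributes at most $\rho/g\le r^2/\varepsilon$ to $\sum(\rho-x_n)^+$. This proves the second claim.

By (6), each run contributes at most $\eta/g'$ to $\sum(x_n-\bar\rho)^+$. Also $\sum Ey_n\le1/\varepsilon$, so the expected total time in low runs is at most $1/((1-\eta)\varepsilon)$. Hence
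$$E\sum_nx_n1\{x_n\le\eta\}\le\frac{\bar\rho}{(1-\eta)\varepsilon}+\frac{3\eta}{ag'}\le(K+O(\delta))\frac r\varepsilon.$$

*Intermediate beliefs.* Let $W$ be the private posterior of an agent with belief $x$, and set
$$v(x)=E(W-a)^+-(x-a)^+.$$
This function is continuous and does not depend on $\varepsilon$. It is positive on $(0,1)$, because unbounded signals put $W$ strictly on each side of $a$ with positive probability.

The action reveals on which side of $a$ the private posterior lies. Since also $x_{n+1}\ge p_n$,
$$E[(x_{n+1}-a)^+\mid\mathcal F_{n-1}]\ge E[(p_n-a)^+\mid\mathcal F_{n-1}]=(x_n-a)^++v(x_n).$$
Thus $\sum Ev(x_n)\le1$. The expected time in $[\eta,1-\eta]$ is at most $C_\eta=1/\min_{[\eta,1-\eta]}v$. This proves the first claim. ∎

### 4.3 Conclusion of the proof

**Unbounded signals.** By (1) and Lemmas 6 and 7,
$$D(\tau_\alpha)\le(K+O(\delta))r/\varepsilon+(1-\delta)^{-2}T(\alpha)+C_\eta+3.\tag{8}$$
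In particular, $\tau_\alpha$ is finite and meets the false-alarm constraint.

Now let $\tau$ be any stopping time meeting that constraint. Then
$$1-\alpha\le\sum_nh_nP(\nu\ge n,\tau\ge n)\le K\varepsilon E\tau.$$
Also,
$$x_n\ge\rho-(\rho-x_n)^++(1-\eta-\rho)1\{y_n\le\eta\}.$$
Summing up to $\tau$ and using Lemma 7 gives
$$D(\tau)\ge\frac{(1-\delta)(1-\alpha)r}{K\varepsilon}-\frac{3r^2}{a\varepsilon}+(1-\delta)EV(\tau).\tag{9}$$

Apply Lemma 6 to the last term. The quantity $T(c_\eta)\le\log(1/c_\eta)/H(c_\eta)$ is bounded independently of $\varepsilon$. Letting $(\varepsilon,\alpha)\to(0,0)$ and then $\delta\to0$ proves (a) in this case.

For (c), drop the last term of (9) to get the lower bound. For the upper bound, fix $\alpha'\in(0,\alpha)$. Stop at time $0$ with probability $\alpha-\alpha'$, and otherwise use $\tau_{\alpha'}$. Since $T(\alpha')$ is bounded, (8) gives delay at most $(1-\alpha+\alpha'+o(1))r/\varepsilon$. Let $\alpha'\to0$. Neither bound uses (R).

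**Other signals.** For either start,
$$E\#\{n:y_n>\eta\}\le\frac1{\eta\varepsilon},\qquad T(c_\eta)\le\frac{\log(1/c_\eta)}\varepsilon.$$
Equation (1) and Lemma 6 therefore give
$$\frac{(1-\delta)^3}{K}T(\alpha)-\frac{C'_\eta}\varepsilon\le D_{\rm pub}\le D(\tau_\alpha)\le\frac{T(\alpha)}{(1-\delta)^2}+\frac{C'_\eta}\varepsilon.\tag{10}$$

If $Z$ is bounded away from $0$, then $H$ vanishes near $0$. Hence $\Phi\sim T(\alpha)\sim\varepsilon^{-1}\log(1/\alpha)$, and (10) proves (a) and (b).

In the remaining case, $G$ vanishes near $0$, so $r\asymp1$. Combine (10) with Proposition 4. ∎

## 5. An optimal scheme: the upper bound in Theorem 2

The detector occasionally sends a warning to make an agent use her signal. A warning works only if it is correct often enough. The detector therefore postpones the alarm even when it is nearly sure of the change, and sends the same warnings during that time.

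### 5.1 Parameters

Take $p^*=a/2$ for a cold start, and any fixed $p^*\in(\pi,a)$ for a warm start. Then $G(p^*)>0$, and $\pi<p^*$ for small $\varepsilon$. Put
$$Q=\omega(p^*),\qquad\zeta=1-Q/\omega(a)>0,\qquad t_0=G_0(p^*)/2,\qquad t_1=G(p^*)/2.$$
By (2), $t_0<t_1$.

A sequence of successes and failures *passes $i$ steps* if, for every $j\le i$, its first $j$ terms include at least $j(t_0+t_1)/2$ successes. For $\theta\in\{0,1\}$, let $w_\theta(i)$ be the probability of passing $i$ steps when successes are independent with probability $t_\theta$. There are constants $c_0,\beta>0$ such that
$$w_0(i)\le e^{-c_0i},\qquad w_1(i)\ge w_0(i),\qquad w_1(i)\ge\beta.\tag{11}$$
The first bound is Hoeffding's inequality, and the second follows by monotone coupling. The third holds because a random walk with positive drift stays nonnegative forever with positive probability. Put $C_0=\sum_{i\ge0}e^{-c_0i}$.

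Choose $q\in(0,p^*]$ with $\psi(q)=O(\Psi)$. To do so, first take $q$ with $\psi(q)\le2\Psi$. If this $q$ exceeds $p^*$, then $2\Psi\ge\sqrt{p^*/\varepsilon}$, so we may replace it by $p^*$.

Put $R=\omega(q)/G(q)$. Since $R\le\varepsilon\psi(q)^2/(1-p^*)$, we have $R\le R_0$ for a constant $R_0$. Define
$$m=\left\lceil\max\left\{\frac2{G(q)},\sqrt{\frac{4e(C_0+2)R}{\zeta^2\beta\varepsilon}}\right\}\right\rceil,\qquad s=\zeta\pi G(\pi),$$
$$\lambda_n=\min\left\{\frac1m,\frac{s\,2^{n/m}}{8(C_0+2)R_0}\right\},$$
$$N=1+\left\lceil\frac{\log(2/\alpha)}\varepsilon\right\rceil,\qquad M=m+\left\lceil\frac1{c_0}\log\frac{2N}{\alpha\varepsilon}\right\rceil.$$
Then $m\asymp\Psi\to\infty$ and $M=O(\Psi+\log(1/\alpha))$.

Let $B$ be the first $n\ge2m+2$ with $\lambda_n=1/m$, and put $L=B+3M$. We have $B=O(m\log(2/s))$. This is $O(m)$ for a warm start. For a cold start, the tail assumption makes it $O(m\varepsilon^{-1/4})$.

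Since $m=O(\varepsilon^{-1/2})$, we can make $\varepsilon L$ as small as we wish by taking $c_1$ and $\varepsilon$ small.

### 5.2 The scheme

Agent 1 receives no information. At the beginning of each later step, the detector is *free*, *holding*, or *in a trial*. Call the last two states *busy*.

If agent 1 does not choose low, the detector holds during steps $2,\dots,2m+1$ and then becomes free. Otherwise it is free at step 2.

For $2\le n\le N$, define
$$f_n=P(\nu\le n\mid\text{free at }n),\qquad q_n=\max\{q,f_n\},\qquad\mu_n=\lambda_n/G(q_n)\le\tfrac12.$$
The messages are **green**, **amber** and **red**. Green is sent unless a rule below specifies otherwise.

1. **Probes.** A free detector sends amber with probability $\mu_n$. If that agent does not choose low, the detector *launches* a trial, which begins at step $n+1$.
2. **Busy steps.** A busy detector tosses a fair coin and sends red on heads.
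3. **Trials.** A trial step is a success if the coin shows heads and the agent does not choose low. The detector becomes free as soon as the trial fails to pass. It raises the alarm if the trial passes $M$ steps.
4. **Decoys.** After tails, a busy detector sends amber with probability $\xi_n$. A free detector sends red with probability $\xi'_n\le1/2$, on an event disjoint from probing. Responses to decoys are ignored.
5. **Deadline.** The alarm is raised at time $N$ at the latest.

We first analyze the *nominal process*, in which agents respond to red with belief $p^*$ and to amber with belief $q_n$. Its states do not depend on the decoy probabilities. The numbers $f_n$ are computed recursively in this process.

We then choose the decoy probabilities so that the nominal beliefs are the true Bayesian beliefs.

### 5.3 False alarms and delay

After the change, a free detector launches at step $n$ with probability exactly $\lambda_n$. Before the change, (2) bounds this probability by
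$$\lambda_n\min\{1,\omega(q_n)/\omega(a)\}.\tag{12}$$

By (11) and a union bound,
$$P^\infty(\tau<N)\le Ne^{-c_0M}\le\alpha\varepsilon/2.$$
Since $S_N\le\alpha/2$, the false-alarm probability is at most $\alpha$.

Under $P^\infty$, the probability of being in a trial at any given step is at most $C_0/m$. The probability of holding is at most $G_0(\pi)\le1-\zeta$. For small $\varepsilon$, therefore,
$$P^\infty(\text{free at }n)\ge\zeta/2\qquad(2\le n\le N).\tag{13}$$
Applied inductively, this also shows that $f_n$ is well defined and less than $1$.

Given $\nu=k$, consider any step at or after $\max\{k,B\}$. Any current trial ends within $M$ steps. A free detector launches within $m$ further steps with probability at least $1/2$. The new trial raises the alarm with probability at least $\beta$.

So each block of $3M$ steps produces an alarm with conditional probability at least $\beta/2$. This gives
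$$P^k(\tau\ge k+j)\le(1-\beta/2)^{\lfloor j/L\rfloor}\tag{14}$$
and
$$D\le E(B-\nu)^++6M/\beta.$$
For a warm start, the first term is at most $B=O(m)$. For a cold start, it is at most $K\varepsilon B^2=O(m^2\sqrt\varepsilon)=O(m)$. Hence
$$D=O(\Psi+\log(1/\alpha)).$$

### 5.4 The warnings are credible

For an event $F$, define
$$\Delta_n^p(F)=P(F,\nu\le n)-\omega(p)P(F,\nu>n),\qquad\Delta_n=\Delta_n^{p^*}.$$
This quantity is additive over disjoint events and nonincreasing in $p$. When $P(F)>0$, it vanishes exactly when $P(\nu\le n\mid F)=p$.

**Lemma 8.** If $c_1$ and $\varepsilon$ are small, then for $2\le n\le N$,
$$\Delta_n(\text{busy at }n)\ge2RS_n\lambda_n,\qquad\Delta_n(\tau\ge n)\le0.$$

*Proof.* Put $\phi_j=\lambda_jP(\text{free at }j,\ \nu\le j)$.

For $\max\{2,n-M\}\le j<n$, let $F_j$ be the event that a trial launched at $j$ is in progress at $n$. Put $i=n-1-j$. Then
$$P(F_j,\nu\le n)\ge\phi_jw_1(i).$$
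The definition of $f_j$ gives
$$S_jP^\infty(\text{free at }j)\,\omega(f_j)=P(\text{free at }j,\ \nu\le j).$$
Combine this with (12), $S_n\le S_j$, $\lambda_j\le\lambda_n$ and $\omega(q_j)\le\omega(f_j)+\omega(q)$. We obtain
$$P(F_j,\nu>n)\le\frac{\phi_j+S_n\lambda_n\omega(q)}{\omega(a)}\,w_0(i).$$
Since $\omega(q)\le R$, (11) gives
$$\Delta_n(F_j)\ge\zeta\beta\phi_j-RS_n\lambda_ne^{-c_0i}.$$
Summing over $j$,
$$\Delta_n(\text{in a trial at }n)\ge\zeta\beta\sum_{j=\max\{2,n-M\}}^{n-1}\phi_j-C_0RS_n\lambda_n.\tag{15}$$

*Case $n\le2m+1$.* Holding is the event that agent 1 did not choose low. Therefore
$$\Delta_n(\text{holding})\ge\pi G(\pi)-Q(1-\pi)G_0(\pi)\ge s\ge(C_0+2)R\lambda_n.$$
Adding (15) proves the first claim.

*Case $n\ge2m+2$.* Take $n-m\le j<n$. The detector is free at $j$ if it is free at some $k\le j$ and launches nothing at steps $k,\dots,j-1$. By (13),
$$P(\text{free at }j,\ \nu\le j)\ge\sum_{k=j-m+1}^{j}P(\nu=k)\frac\zeta2\Big(1-\frac1m\Big)^{j-k}\ge\frac{\zeta m\varepsilon S_n}{2e}.$$
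Also $\lambda_j\ge\lambda_n/2$. The positive term in (15) is thus at least
$$\frac{\zeta^2\beta\varepsilon m^2}{4e}S_n\lambda_n\ge(C_0+2)RS_n\lambda_n.$$
This proves the first claim in this case too.

For the second claim, put $z=e^{2K\varepsilon L}$. Take $\varepsilon L$ small enough that $z(1-\beta/2)\le1-\beta/4$. For $k\le n$,
$$P(\nu=k)=\omega(h_k)S_k\le\omega(h_k)S_ne^{2K\varepsilon(n-k)}.$$
By (14),
$$\frac{P(\nu\le n\le\tau)}{S_n}\le z\sum_{k\le n}\omega(h_k)(1-\beta/4)^{\lfloor(n-k)/L\rfloor}\le z\Big(\omega(\pi)+\frac{8K\varepsilon L}\beta\Big).$$
Since $\omega(\pi)$ is bounded by a constant smaller than $Q$, the right side is at most $(1-\varepsilon)Q$ when $\varepsilon L$ is small. Finally, $P(\nu>n,\tau\ge n)\ge(1-\varepsilon)S_n$. This proves the second claim. ∎

**Choosing the red decoys.** We have
$$\Delta_n(\text{red})=\tfrac12\Delta_n(\text{busy})+\xi'_n\Delta_n(\text{free}).$$
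By Lemma 8, this is positive at $\xi'_n=0$ and nonpositive at $\xi'_n=1/2$. Choose $\xi'_n$ to make it zero. Red then induces belief exactly $p^*$.

**Choosing the amber decoys.** If $f_n\ge q$, take $\xi_n=0$. Amber then induces belief $f_n=q_n$.

If $f_n<q$, consider
$$\Delta_n^q(\text{amber})=\mu_n\Delta_n^q(\text{free})+\tfrac12\xi_n\Delta_n^q(\text{busy}).$$
The first term is negative and at least $-\mu_n\omega(q)S_n=-RS_n\lambda_n$. At $\xi_n=1$, the second term is at least $RS_n\lambda_n$, by Lemma 8 and $q\le p^*$. Some $\xi_n\in[0,1]$ therefore makes the sum zero. Amber then induces belief exactly $q=q_n$.

**Conclusion.** Suppose all agents before $n$ respond to red and amber as in the nominal process. Then agent $n$'s Bayesian beliefs on receiving these messages are $p^*$ and $q_n$, so she responds nominally too. Responses to green are ignored after step 1.

By induction, selfish agents generate exactly the nominal process. Section 5.3 then gives false-alarm probability at most $\alpha$ and delay $O(\Psi+\log(1/\alpha))$. Together with Section 3, this proves Theorem 2. ∎

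## 6. Scope

The results concern undiscounted delay. As in the source, agents receive no payments and act only while no alarm has sounded. The upper bound in Theorem 2 assumes that the detector can commit to its scheme.

I have not determined the leading constant of $D_{\rm opt}$, or its order when $\log(1/\alpha)\gg1/\varepsilon$. For $K>1$, and in the last case of Theorem 1(a), $D_{\rm pub}$ is determined only up to constant factors.
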